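\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Order-Invariance and Counting on Stable Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how far one can extend Courcelle's theorem that order-invariant MSO equals counting MSO over trees. We answer this for all hereditary classes of graphs and binary structures that are stable, i.e., exclude a half-graph. The theorem holds over such a class exactly when the class excludes sunflowers, a kind of symmetric configuration, of some fixed size. Stable classes can be dense and of unbounded clique-width. Our main tool is a substitute for depth-first search that MSO can define in them without quantifying over edges. As applications, we obtain the theorem for stable classes that exclude a vertex-minor, and we classify all hereditary classes, stable or not and of any arity, over which its analog for guarded second-order logic holds.
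\end{abstract}

\maketitle

\section{Introduction}

A sentence is \emph{order-invariant} if it may refer to a linear order on the domain, but has the same truth value under all such orders. In monadic second-order logic (MSO), an order makes it possible to count modulo fixed numbers, so order-invariant MSO contains counting MSO (CMSO). Courcelle \cite{Cou96} proved that over trees it contains nothing else. Barcel\'o and Libkin \cite{BL16} gave a proof of this from first principles, in which the order-invariant type of a tree is computed by counting the types of its subtrees.

Over arbitrary structures the theorem fails. Ganzow and Rubin \cite{GR08} considered grids whose rows and columns are given by equivalence relations, and showed that an order allows one to say that one dimension divides the other, while CMSO does not. They asked for further classes over which the two logics agree.

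Several such classes are now known. Elberfeld, Frickenschmidt and Grohe \cite{EFG16} proved the collapse to CMSO for bounded treewidth (see also \cite{BS09,BP16}) and for graphs with no $K_{3,\ell}$ minor, which include the planar graphs. For bounded clique-width it follows from the definable decompositions recently obtained by Siebertz \cite{Sie26}. These results give sufficient conditions, and each starts from a decomposition that is particular to the class.

Here we give a condition that is necessary and sufficient. We work with \emph{stable} classes, those that exclude a half-graph. They include all classes of graphs with no $K_{t,t}$ subgraph, their complements, the class of line graphs, and all first-order interpretations of nowhere dense classes \cite{AA14}. Our contributions are as follows.

\begin{enumerate}
\item We introduce \emph{sunflowers}, which generalize the grids of Ganzow and Rubin. A sunflower consists of connected petals that all interact with one another, and with the rest of the structure, in the same way.
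\item We prove that Courcelle's theorem holds over a hereditary stable class if and only if the class excludes sunflowers of some fixed width and number of petals (Theorem~\ref{thm:main}). The condition is necessary for every hereditary class, and one sentence witnesses all the failures.
\item We give two applications.
\begin{enumerate}
\item The collapse holds over every class that excludes a minor, and over every stable class that excludes a vertex-minor.
\item For guarded second-order logic, we obtain a criterion for all hereditary classes of relational structures, with no stability assumption.
\end{enumerate}
\end{enumerate}

The main difficulty is that MSO cannot quantify over edges, so in a dense graph it cannot simply guess a depth-first search tree. We construct a different search tree, guided by the mistakes of Littlestone's online learning algorithm \cite{Lit88}, and show that it can be recovered from a bounded number of sets. We have not been able to remove stability from the sufficiency half of (2). In particular, our theorem does not subsume the result for bounded clique-width.

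\para{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:sun} introduces sunflowers. In Section~\ref{sec:main} we derive the main theorem from a decomposition lemma, which is proved in Section~\ref{sec:skel}. The applications are in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Structures are finite, and vocabularies are finite and relational. Except in Theorem~\ref{thm:gso}, structures are \emph{binary}: all symbols have arity at most two. The \emph{label} $e(x,y)$ of two elements, possibly equal, lists the truth values of $R(x,y)$ and $R(y,x)$ for all binary symbols $R$. Labels range over a finite set $\Lambda$, and $e(x,y)$ determines $e(y,x)$. A class is \emph{hereditary} if it is closed under isomorphisms and induced substructures.

We use rank-$q$ MSO types and Ehrenfeucht--Fra\"\i ss\'e (EF) games as in \cite{Lib04}. CMSO adds to MSO the atomic formulas $|X|\equiv r \pmod p$. A \emph{parameter} is a free set variable, or a tuple of them coding a function from the domain to a fixed finite set. We also use backwards translation \cite{CE12}: if $\B$ is defined by MSO formulas with parameters inside a fixed number of copies of $\A$, then each MSO property of $\B$ is an MSO property of $\A$ and the parameters.

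\para{Invariant sentences.}
An MSO sentence $\phi$ with an extra symbol $<$ is \emph{$<$-invariant over} a class $\CC$ if, for each $\A\in\CC$, its truth in $(\A,<)$ is the same for all linear orders $<$. We say that $<$-invariant MSO \emph{collapses to CMSO over} $\CC$ if every such sentence is equivalent over $\CC$ to a CMSO sentence. The opposite translation is always possible.

\para{Stability and rank.}
A class is \emph{stable} if, for some $t$, none of its members has a binary relation $R$ and elements $a_1,\dots,a_t,b_1,\dots,b_t$ with $R(a_i,b_j)\Leftrightarrow i\le j$.

Let $\theta(x,y)$ be one of the formulas $R(x,y)$, $R(y,x)$. The \emph{$\theta$-rank} of $Z\subseteq\dom(\A)$ is $-1$ if $Z$ is empty, and at least $0$ otherwise. It is at least $r+1$ if, for some $y\in\dom(\A)$, both $\{x\in Z\mid\theta(x,y)\}$ and $\{x\in Z\mid\neg\theta(x,y)\}$ have $\theta$-rank at least $r$, where $r\ge0$. For nonempty $Z$, let $\rk Z$ be the sum of its $\theta$-ranks. By a result of Shelah \cite[Lemma~6.7.9]{Hod93}, for each stable class there is a number $d$ such that $\rk Z\le d$ in all its members.

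As in \cite{Lit88}, ranks give a way of predicting labels. Let $\gamma(Z,y)$ be the label in which $\theta$ is true exactly when $\{x\in Z\mid\theta(x,y)\}$ has the same $\theta$-rank as $Z$. The two parts into which $\theta(x,y)$ splits $Z$ cannot both have full $\theta$-rank. Hence, for nonempty $Y\subseteq Z$,
\begin{equation}\label{eq:drop}
\text{if $e(x,y)=\alpha\ne\gamma(Z,y)$ for all $x\in Y$, then $\rk Y<\rk Z$.}
\end{equation}
In particular, if $e(x,y)$ is constant for $x\in Z$, then $\gamma(Z,y)$ is this constant. Over a stable class, $\rk$ and $\gamma$ are MSO-definable, because ranks are bounded.

\section{Sunflowers}\label{sec:sun}

\begin{definition}
A \emph{sunflower} in $\A$ is given by disjoint nonempty sets $P_1,\dots,P_m$ with $m\ge2$ (the \emph{petals}), a coloring $\chi$ of their union, and a map $\rho$ from pairs of colors to labels. The set $K$ of all other elements of $\A$ is the \emph{kernel}. We require the following.
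\begin{enumerate}
\item[(S1)] Every color occurs in every petal.
\item[(S2)] If $x,y$ lie in different petals, then $e(x,y)=\rho(\chi(x),\chi(y))$. If $\chi(x)=\chi(x')$ and $y\in K$, then $e(x,y)=e(x',y)$.
\item[(S3)] Each petal is connected in the \emph{exception graph} $H$, which joins distinct $x,y\notin K$ when $e(x,y)\ne\rho(\chi(x),\chi(y))$.
\end{enumerate}
\end{definition}

By (S1) and (S2), the graph $H$ is undirected, and its components are the petals. If two colors $c,c'$ have the same labels towards $K$ and $\rho(c,\cdot)=\rho(c',\cdot)$, they can be merged without changing $H$. We always assume that this has been done. Two elements of a petal then have the same color iff they have the same labels towards all elements outside that petal. The number of colors is the \emph{width} of the sunflower.

\begin{example}
Consider the graph on $\{1,\dots,n\}\times\{1,\dots,m\}$ whose edges join distinct pairs that share a coordinate. It is a sunflower of width $n$ with $m$ petals and an empty kernel: the color is the first coordinate, and $\rho$ prescribes an edge between equal colors. This is essentially the example of \cite{GR08}. For a sparse example, close to graphs considered in \cite{Poh14}, take $m$ disjoint paths with $n$ vertices each, and $n$ kernel vertices, the $i$th of which is adjacent to the $i$th vertex of every path.
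\end{example}

We need two special kinds of sunflowers. A sunflower is \emph{uniform} if, for each $H$-connected set $Y$, every petal has an $H$-connected subset with the same set of colors as $Y$.

\begin{lemma}\label{lem:uniform}
Suppose that no member of a hereditary class $\CC$ has a sunflower of width $n$ with $m$ petals. Then every uniform sunflower in a member of $\CC$ has width less than $n$ or at most $m$ petals.
\end{lemma}

\begin{proof}
Otherwise, grow a connected set $Y_1\subseteq P_1$ one element at a time until it has exactly $n$ colors. Choose connected sets $Y_j\subseteq P_j$, $2\le j\le m$, with the same colors. In the substructure induced on $K\cup P_{m+1}\cup Y_1\cup\dots\cup Y_m$, the sets $Y_j$ are the petals of a sunflower. Its width is $n$, since $K\cup P_{m+1}$ distinguishes all colors.
\end{proof}

A sunflower is \emph{lean} if any two colors have different labels towards some element of $K$, no proper subset of $K$ has this property, and no proper connected subset of a petal contains all colors.

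In a lean sunflower of width $n$ we have $|K|<n$, as each successive element of $K$ must refine the partition of the colors made by the previous ones. Moreover, $H$ has degree at most $n$. Indeed, if $x$ has $\Delta\ge2$ neighbors, then its petal has a spanning tree with at least $\Delta$ leaves, and by minimality each leaf is the only element of its color in the petal.

A structure may be a lean sunflower in several ways, but these cannot differ by much.

\begin{lemma}\label{lem:lean}
Suppose that $\A$ has a lean sunflower of width $n$ with $m\ge3n$ petals, and a lean sunflower of width $n'$ with $m'\ge3n'$ petals. Then $n=n'$ and $|m-m'|<n$.
\end{lemma}

\begin{proof}
We use primes for the data of the second sunflower, and first show that
\begin{equation}\label{eq:lean}
m>2n'\quad\text{implies}\quad n'\le n\ \text{ and }\ m'>m-n'.
\end{equation}
Call a petal of the first sunflower \emph{clean} if it avoids $K'$. There are at least $m-n'+1\ge n'+2$ clean petals. Elements of clean petals with the same $\chi$-color have the same labels towards $K'$, and hence the same $\chi'$-color.

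Let $x$ lie in a clean petal, and let $y\notin K'\cup\{x\}$. Some clean petal contains neither $y$ nor any of its at most $n'$ neighbors in $H'$. Pick $\tilde x$ in that petal with $\chi(\tilde x)=\chi(x)$. Then $e(\tilde x,y)=\rho'(\chi'(x),\chi'(y))$, so $xy$ is an edge of $H'$ iff $e(x,y)\ne e(\tilde x,y)$. By (S2) for the first sunflower, this holds iff $xy$ is an edge of $H$. Thus each clean petal is a component of $H'$, that is, a petal of the second sunflower. It contains all $\chi'$-colors, and \eqref{eq:lean} follows.

By symmetry, assume $n'\le n$. Then \eqref{eq:lean} gives $m'>m-n'\ge2n$. Applying \eqref{eq:lean} with the roles exchanged gives $n\le n'$ and $m>m'-n$.
\end{proof}

\section{Courcelle's Theorem for Stable Classes}\label{sec:main}

Our main result is the following.

\begin{theorem}\label{thm:main}
For a hereditary stable class $\CC$ of binary structures, the following are equivalent.
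\begin{enumerate}
\item $<$-invariant MSO collapses to CMSO over $\CC$.
\item There are $n\ge1$ and $m\ge2$ such that no member of $\CC$ has a sunflower of width $n$ with $m$ petals.
\end{enumerate}
Furthermore, for each binary vocabulary there is one MSO sentence, $<$-invariant over all structures, that has no CMSO equivalent over any hereditary class, stable or not, that violates \textup{(2)}.
\end{theorem}

The idea is that MSO can order a stable structure, except that it cannot decide between the petals of certain sunflowers. To make this precise, consider a rooted forest on $\dom(\A)$ with a total preorder on each set of siblings, where the roots count as siblings. A \emph{tie} is an equivalence class of such a preorder with at least two members. A \emph{skeleton} of $\A$ consists of such a forest and, for each tie, a sunflower whose petals are the subtrees rooted at the members of the tie, with a linear order on its colors.

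Formulas \emph{define} the skeleton if they define the ancestor relation, the preorders, and the ternary relation ``$\chi(x)\le\chi(y)$ in the sunflower of the tie containing $v$''.

\begin{lemma}\label{lem:skel}
For every stable class $\CC$ there are MSO formulas that, in each $\A\in\CC$ and for suitable values of their parameters, define a skeleton all of whose sunflowers are uniform.
\end{lemma}

We postpone the proof to Section~\ref{sec:skel}, and first derive the theorem.

\para{The collapse.}
By Lemma~\ref{lem:uniform}, the next proposition gives the implication from (2) to (1). It does not need heredity. Its proof adapts the computation of types in \cite{BL16} and the lifting theorem of \cite{EFG16}. We sort the petals by their ordinary types instead of using invariant types, so that invariance is needed only on the given structure.

\begin{proposition}\label{prop:collapse}
Let $\CC$ be stable, and suppose that every uniform sunflower in a member of $\CC$ has width at most $k$ or at most $k$ petals. Then $<$-invariant MSO collapses to CMSO over $\CC$.
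\end{proposition}

\begin{proof}
Take the skeleton of Lemma~\ref{lem:skel}, and break each tie with at most $k$ members by numbering them with an extra parameter. The remaining sunflowers have width at most $k$, so their ordered colors can be named $1,2,\dots$, up to at most $k$. MSO can test whether given parameter values define a skeleton of this kind.

Let $\phi$ be $<$-invariant over $\CC$, of quantifier rank $q\ge1$. By a \emph{type} we mean a rank-$q$ MSO type of an ordered structure with colors in $\{1,\dots,k\}$. Enumerate the types as $\tau_1,\dots,\tau_s$, and fix a representative of each. Call the union of the petals of a tie a \emph{bunch}. Order $\A$ by a preorder traversal of the forest that respects the sibling preorders. Then petals and bunches are intervals. We resolve the ties from the bottom up, arranging the petals of each tie by the indices of their types. The resulting types obey two rules.

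\emph{From petals to bunches.} Fix $\rho$, and consider the operation that concatenates two colored ordered structures and assigns the labels between them according to $\rho$. It is associative and, by the usual composition of EF strategies, respects types. A bunch with $m_i$ petals of type $\tau_i$ therefore has the type $\tau_1^{m_1}\cdots\tau_s^{m_s}$, computed in a finite monoid that depends only on $\rho$. This product depends only on the numbers $m_i$ up to a fixed threshold and modulo a fixed number. There are finitely many maps $\rho$. So CMSO can compute the type of a bunch from the types of its petals, if these are written on their roots.

\emph{From bunches to petals.} Let $P$ be a petal, or all of $\A$ with a single color, and let $B$ be a maximal bunch contained in $P$. The color of $x\in B$ in the sunflower of $B$ determines the labels from $x$ to all elements outside $B$. Hence it also determines the color of $x$ in $P$. Replace the interval $B$ by the representative of its type, giving each new element the outside labels and the $P$-color that belong to its color. This preserves the type of $P$: the duplicator uses a winning strategy on the interval and copies the moves elsewhere.

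Let $P^-$ be the result of replacing all maximal bunches in $P$. The order of $P^-$ does not depend on how ties were resolved. Thus, given the skeleton and the types of these bunches, $P^-$ is MSO-definable in a bounded number of copies of $\A$, with each representative placed on the copies of one marked member of its tie. By backwards translation, MSO can compute the type of $P$.

The required CMSO sentence guesses the parameters and tests that they define a skeleton as above. It marks one member of each tie, guesses the types of all petals, all bunches and $\A$, and checks both rules. Finally it checks that the type of $\A$ contains $\phi$. By induction from the leaves, guesses that obey the rules are the true types for an order of the kind described. Hence the sentence holds in $\A\in\CC$ iff $\phi$ does.
\end{proof}

\para{The separation.}
We use the following form of the counting argument of Ganzow and Rubin \cite{GR08}. A direct proof is in the appendix.

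\begin{lemma}\label{lem:count}
Let $\psi$ be a CMSO sentence whose moduli divide $p$. There are a number $t$ and an equivalence relation of finite index on structures such that, whenever $m\ge t$ and $\B_1,\dots,\B_{m+p}$ are equivalent, $\psi$ does not distinguish $\B\sqcup\B_1\sqcup\dots\sqcup\B_m$ from $\B\sqcup\B_1\sqcup\dots\sqcup\B_{m+p}$, for any $\B$.
\end{lemma}

Let $\phi$ say: \emph{there is a lean sunflower whose number of petals is a multiple of three times its width.} To express this, quantify over the kernel $K$ and one petal $P$. The colors are given by the labels towards $K$, the map $\rho$ by the labels between $P$ and the other elements outside $K$, and the petals are the components of $H$. So MSO can say that these data form a lean sunflower. Using $<$, order the colors and the petals by their least elements. Then say that one can choose an element in each petal so that the chosen colors, read along the petals, run through the list of all colors a number of times divisible by three. The sentence is $<$-invariant over all structures.

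Let $\CC$ be hereditary and violate (2). Let $\psi$ be a CMSO sentence, and let $n$ be a common multiple of its moduli. Members of $\CC$ have sunflowers of width $n$ with arbitrarily many petals. We can make them lean by moving one petal into the kernel and then deleting elements from the kernel and the petals.

Such a structure is obtained from the disjoint union of its kernel and its petals, suitably expanded, by quantifier-free formulas that depend only on $n$. For the expansion, give each summand a full binary relation and number the kernel elements by unary predicates. On each petal element, record by unary predicates its color $c$, the row $\rho(c,\cdot)$, and its labels towards the kernel. Thus $\psi$ translates into a sentence about the disjoint union with the same moduli. Apply Lemma~\ref{lem:count} to that sentence, with $p=n$.

Let $M\ge t$ be a positive multiple of $3n$. By the pigeonhole principle, we can find a lean sunflower with $M+n$ equivalent petals. Let $\A'\in\CC$ consist of its kernel and these petals, and obtain $\A\in\CC$ by deleting $n$ of them. Then $\psi$ does not distinguish $\A$ from $\A'$, and $\phi$ holds in $\A$. By Lemma~\ref{lem:lean}, a witness for $\phi$ in $\A'$ would have width $n$ and strictly between $M$ and $M+2n$ petals, which is impossible. So $\psi$ is not equivalent to $\phi$ over $\CC$. This proves Theorem~\ref{thm:main}, given Lemma~\ref{lem:skel}.

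\section{Defining a Skeleton}\label{sec:skel}

We now prove Lemma~\ref{lem:skel}. Fix $\A\in\CC$ with domain $V$, and let $d$ be the bound on ranks.

When edge quantifiers are available, one can guess a depth-first search tree and compare siblings by their neighbors among the ancestors, as Blumensath and Courcelle do \cite{BC14}. We search instead in a directed graph of wrong predictions, which changes along the way. As in the path argument of Gy\'arf\'as \cite{Gya87}, the search always continues at an element that was affected by the latest step. We first construct the forest, then show that each branch can be coded by parameters, and finally recognize the codes.

\para{The search.}
We construct the branches $z_1,\dots,z_i$ of the forest recursively, starting with the empty branch. Given a branch, write $x\equiv_j y$ if $e(x,z_a)=e(y,z_a)$ for all $a\le j$. The branch comes with sets $V=U_0\supseteq U_1\supseteq\dots\supseteq U_i$, where $U_j$ will be the set of proper descendants of $z_j$ for $j\ge1$.

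These data determine a \emph{cell} $Z_j(x)\ni x$ for each $x\in V$ and $j\le i$. Put $Z_0(x)=V$. For $j\ge1$, an element $x$ \emph{moves at time $j$} if $x\in U_j$ and
\[
\rk\{y\in Z_{j-1}(x)\mid y\equiv_j x\}\ <\ \rk Z_{j-1}(x).
\]
In that case $Z_j(x)=\{y\in U_j\mid y\equiv_j x\}$, and otherwise $Z_j(x)=Z_{j-1}(x)$. Let $N_j$ be the set of elements that move at time $j$, and put $N_0=V$. Let $\ell_j(x)$ be the number of moves of $x$ at times $1,\dots,j$. Finally, let $D_j$ be the directed graph on $V$ with
\[
y\to x\quad\text{iff}\quad y\ne x\ \text{ and }\ e(x,y)\ne\gamma(Z_j(x),y).
\]
The arcs into an element change only when that element moves.

\begin{claim}\label{cl:cells}
Let $x,x'\in U_j$.
\begin{enumerate}
\item[(a)] If $x\equiv_j x'$, then $x$ and $x'$ have the same cells and moves up to time $j$.
\item[(b)] A move replaces a cell by a subset of smaller rank. Hence $\ell_j(x)\le d$.
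\item[(c)] If $j\ge1$ and $x\in N_j$, then there is $q\in V$ with $q\equiv_{j-1}x$ and $q\not\equiv_j x$.
\item[(d)] If $j\ge1$ and $z_j\to x$ in $D_{j-1}$, then $x\in N_j$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (a) follows by induction on $j$. It implies that the new cell of a moving element $x$ is contained in $\{y\in Z_{j-1}(x)\mid y\equiv_j x\}$, which gives (b). For (c), the set $\{y\in Z_{j-1}(x)\mid y\equiv_{j-1}x\}$ has the rank of $Z_{j-1}(x)$, whether or not $x\in N_{j-1}$. So it shrinks when $\equiv_{j-1}$ is replaced by $\equiv_j$. Part (d) follows from \eqref{eq:drop}.
\end{proof}

We maintain the following invariant, which is trivial for $i=0$:
\begin{equation}\label{eq:inv}
\text{every element of $U_i$ is reachable from $N_i$ in $D_i[U_i]$.}
\end{equation}
A \emph{source} at time $i$ is a strongly connected component of $D_i[U_i]$ that receives no arc from the rest of $U_i$. By \eqref{eq:inv}, each source meets $N_i$. The \emph{color} $\chi_i(x)$ of $x\in U_i$ consists of the labels
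\[
e(x,z_j)\quad(1\le j\le i)\qquad\text{and}\qquad\gamma(Z_j(u),x)\quad(0\le j\le i,\ u\in U_j).
\]
The \emph{profile} of a source $X$ is the family of color sets $\chi_i(Y)$, where $Y\subseteq X$ ranges over the sets that are weakly connected in $D_i$. Its largest member under inclusion is $\chi_i(X)$.

Fix an order on $\Lambda$, and order the $\equiv_j$-classes lexicographically. By Claim~\ref{cl:cells}(a), the entries $\gamma(Z_j(u),x)$ can be indexed by $j$ and the $\equiv_j$-class of $u$, so colors are ordered lexicographically too. Of two color sets, the greater is the one containing the least color in their symmetric difference. Profiles are compared in the same way.

List the sources by increasing profile, in any order when profiles are equal. Call the last source of each profile \emph{principal}. Assign each $x\in U_i$ to the last source from which it is reachable in $D_i[U_i]$. The elements assigned to $X$ form its \emph{block}, which contains $X$. Two properties are immediate from this definition:
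\begin{itemize}
\item no arc of $D_i$ leads from a block to an earlier block;
\item each element of a block is reachable from its source inside the block.
\end{itemize}

In each source $X$ choose an element $z\in X\cap N_i$. The chosen elements are the children of $z_i$, or the roots if $i=0$. To extend the branch by $z_{i+1}=z$, let $U_{i+1}$ be the block of $X$ without $z$.

To check \eqref{eq:inv}, take a path in $D_i$ from $z$ to $x\in U_{i+1}$ inside the block. Its second element belongs to $N_{i+1}$ by Claim~\ref{cl:cells}(d). From its last element in $N_{i+1}$ onwards, it is also a path in $D_{i+1}$.

The recursion yields a forest on $V$ whose subtrees are the blocks. We preorder siblings by the profiles of their sources, with a principal source strictly after the others of its profile.

\begin{claim}\label{cl:ties}
A nonprincipal source is equal to its block. The blocks of a tie are the petals of a uniform sunflower, whose coloring is obtained from $\chi_i$ by merging colors.
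\end{claim}

\begin{proof}
If $x$ lies in a source $X$ and $u\in U_i\setminus X$, there is no arc $u\to x$, so
\begin{equation}\label{eq:source}
e(x,u)=\gamma(Z_i(x),u).
\end{equation}
By Claim~\ref{cl:cells}(a), the color of $x$ determines $Z_j(x)$ for all $j\le i$.

Let $X$ be nonprincipal, and let $X^*$ be principal with the same profile. Suppose that $x\to u$ with $x\in X$ and $u\in U_i\setminus X$. Then $u$ lies in no source. Choose $x^*\in X^*$ with the color of $x$. By \eqref{eq:source} we have $e(x^*,u)=e(x,u)$, so $x^*\to u$. Thus everything outside $X$ that is reachable from $X$ is reachable from the later source $X^*$. This proves the first statement.

Now consider the sources of a tie. They have the same profile, so (S1) holds. Put $\rho(\chi_i(x),\chi_i(y))=\gamma(Z_i(x),y)$. This is well defined, since the value is an entry of $\chi_i(y)$ whose index is determined by $\chi_i(x)$. The first half of (S2) is then \eqref{eq:source}. The edges of the exception graph are the arcs of $D_i$ inside the petals, which gives (S3). Equality of profiles gives uniformity, which survives the merging of colors.

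It remains to show that, for each $u$ in the kernel, the color of a petal element $x$ determines $e(x,u)$. For $u\in U_i$ use \eqref{eq:source}, and for $u=z_j$ use the definition of colors. Any other $u$ lies, at some time $j<i$, in a block other than the block of $z_{j+1}$, which contains all the petals. If the block of $u$ is the later of the two, then $e(x,u)=\gamma(Z_j(x),u)$. If it is the earlier, then $e(u,x)=\gamma(Z_j(u),x)$. Both values are determined by $\chi_i(x)$.
\end{proof}

So we have a skeleton with uniform sunflowers, in which we order the merged colors by their least members. To define it we use two global parameters. The first marks the elements chosen in principal sources. The second gives each element $z$ its \emph{level} $\ell(z)\le d$, which is $\ell_i(z)$ if $z$ was chosen at time $i$.

Levels identify the chosen elements. Indeed, if $z$ is chosen in $X$ at time $i$, any other element of $X$ is a proper descendant of $z$, and moves again at the later time at which it is chosen. Hence
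\begin{equation}\label{eq:choice}
\text{$z$ is the only $x\in X$ with $\ell(x)=\ell_i(x)$.}
\end{equation}

\para{Coding a branch.}
The search is a recursion of unbounded depth, which MSO cannot run directly. We show that its whole history along one branch can be guessed at once. Fix a branch $z_1,\dots,z_h$, and let $S=\{z_1,\dots,z_h\}$. In the next two claims the formulas depend only on $\CC$, while the values of their parameters depend on the branch.

\begin{claim}\label{cl:order}
The order $z_1,\dots,z_h$ on $S$ is MSO-definable with parameters.
\end{claim}

\begin{proof}
First observe that
\begin{equation}\label{eq:level}
\text{if $a<b$ and $\ell(z_a)=\ell(z_b)$, then $z_a\not\equiv_{a-1}z_b$.}
\end{equation}
Otherwise $z_b$ would make $\ell(z_a)$ moves up to time $a-1$, by Claim~\ref{cl:cells}(a), and one more at time $b-1$. Our parameters are $S$, the levels, and the sets
\[
Q_r=\{q\in V\mid q\not\equiv_{a-1}z_a\text{ for all $a$ with }\ell(z_a)=r\},\qquad 0\le r\le d.
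\]

We show, by downward induction on $a\ge2$, that for $r=\ell(z_a)$ some element of $Q_r$ is $\equiv_{a-2}$-equivalent to $z_a$. Claim~\ref{cl:cells}(c) gives $q$ with $q\equiv_{a-2}z_a$ and $q\not\equiv_{a-1}z_a$. If $q\in Q_r$, we are done. Otherwise $q\equiv_{b-1}z_b$ for some $b\ne a$ with $\ell(z_b)=r$. If $b<a$, then $z_a\equiv_{b-1}z_b$, contrary to \eqref{eq:level}. So $b>a$, and the induction hypothesis gives $q'\in Q_r$ with $q'\equiv_{b-2}z_b$. Then $q'$, $z_b$, $q$ and $z_a$ are all $\equiv_{a-2}$-equivalent.

Say that $Y\subseteq S$ \emph{releases} $z\in S$ if no element of $Q_{\ell(z)}$ has the same labels towards $Y$ as $z$. By the definition of $Q_r$, every superset of $\{z_1,\dots,z_{a-1}\}$ releases $z_a$. By the previous paragraph, no subset of $\{z_1,\dots,z_{a-2}\}$ does so when $a\ge2$. Consequently, $\{z_1,\dots,z_{a-1}\}$ is the least set $Y\subseteq S$ that contains every element of $S\setminus\{z_a\}$ released by $Y$. This is an MSO definition of the predecessors of $z_a$.
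\end{proof}

We can now represent a time $j\ge1$ by the element $z_j$, and treat time $0$ as a separate case. The relations $\equiv_j$ become definable, uniformly in $j$.

\begin{claim}\label{cl:history}
The cells $Z_j(x)$, the numbers $\ell_j(x)$ and the sets $U_j$, for $j\le h$, are MSO-definable with parameters, uniformly in $j$ and $x$.
\end{claim}

\begin{proof}
Take $\ell_h$ as a further parameter. By induction on $r\le d$, we define the time of the $r$th move of $x$ and the resulting cell, for all $x$ with $\ell_h(x)\ge r$. Let $Z$ be the cell of $x$ after $r-1$ moves. The $r$th move occurs at the least $j$ with $\rk\{y\in Z\mid y\equiv_j x\}<\rk Z$, and the new cell is
\[
\{y\in Z\mid y\equiv_j x\text{ and }\ell_h(y)\ge r\}.
\]
Indeed, the new cell is contained in this set by Claim~\ref{cl:cells}. Conversely, any $y$ in this set also has cell $Z$ after $r-1$ moves. So its $r$th move occurs at the same time $j$, and in particular $y\in U_j$. The induction has at most $d$ steps, so the cells, the numbers $\ell_j(x)$ and the graph $D_h$ are definable.

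For $j<h$, let $L_j$ be the union of the blocks at time $j$ that precede the block of $z_{j+1}$, and let $L'_j$ be the union of those that follow it. The set $V\setminus S$ is partitioned into the sequence of \emph{layers}
\[
L_0,\ L_1,\ \dots,\ L_{h-1},\ U_h,\ L'_{h-1},\ \dots,\ L'_1,\ L'_0 .
\]
No arc of $D_h$ leads from a layer to an earlier one. To see this, let $x$ lie in an earlier layer than $y$. At some time $j<h$ both belong to $U_j$, and the block $B$ of $x$ precedes that of $y$. So $e(x',y)=\gamma(Z_j(x'),y)$ for all $x'\in B$. If $x$ does not move after time $j$, this already excludes an arc $y\to x$ in $D_h$. If it does, then $Z_h(x)$ consists of elements of $U_{j+1}\subseteq B$ that are $\equiv_j$-equivalent to $x$. They had the same cell at time $j$, so they all have the same label towards $y$. This label is then $\gamma(Z_h(x),y)$, and again there is no arc.

Call the elements of $N_h$ and of the sets $N_j\cap(L_j\cup L'_j)$ \emph{seeds}. Each element of a layer is reachable in $D_h$, inside that layer, from a seed. For $U_h$ this is \eqref{eq:inv}. For $L_j$ and $L'_j$ it holds because their elements do not move after time $j$, and each block is reachable from its chosen element.

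Take as parameters the set of seeds and the sets $\bigcup_jL_j$ and $\bigcup_jL'_j$. The layer of a seed is determined by these sets and the time of its last move, taken to be $0$ if there is none. The layer of an arbitrary $x\notin S$ is the last layer containing a seed from which $x$ is reachable in $D_h-S$. So the layers are definable. Finally, $U_j$ is the union of $U_h$, the set $\{z_{j+1},\dots,z_h\}$, and the layers $L_a,L'_a$ with $a\ge j$.
\end{proof}

\para{Recognizing the codes.}
Given the data of Claims~\ref{cl:order} and~\ref{cl:history}, MSO can define the sources at each time $j$. It can also compare colors, color sets and profiles, representing a color by an element of $U_j$ and a color set by a subset of $U_j$. Using \eqref{eq:choice} and the global parameters, it can find the chosen element of each source and tell whether the source is principal. It can then define the blocks: by Claim~\ref{cl:ties}, an element outside the sources belongs to the block of the principal source of greatest profile that reaches it.

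Hence an MSO formula can test whether arbitrary values of the branch parameters decode to a sequence $z_1,\dots,z_h$, with sets $U_j$, cells and move counts, such that:
\begin{itemize}
\item the data at time $0$ are correct;
\item for each $j<h$, the element $z_{j+1}$ is the chosen element of a source at time $j$, and $U_{j+1}$ is the rest of its block;
\item for each $j<h$, the cells and counts at time $j+1$ arise from those at time $j$ by the rule for moves.
\end{itemize}
By induction on $j$, values that pass this test describe a branch of our forest. By the two claims, every branch has values that pass. Quantifying over them defines the ancestor relation, the sibling preorders, and the order of the colors $\chi_j$ at each tie. Two of these colors are merged iff elements of one petal that carry them have the same labels towards everything outside that petal, which is definable as well. This completes the proof of Lemma~\ref{lem:skel}. \qed

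\section{Excluded Minors and Guarded Logic}\label{sec:app}

We first apply the criterion to two familiar kinds of classes. \emph{Local complementation} at a vertex of a graph toggles all edges between its neighbors. A \emph{vertex-minor} is obtained by local complementations and vertex deletions.

\begin{corollary}\label{cor:minors}
$<$-invariant MSO collapses to CMSO over
\begin{enumerate}
\item every class of binary structures whose Gaifman graphs exclude a minor;
\item every stable class of graphs that excludes a vertex-minor.
\end{enumerate}
\end{corollary}

Since the child and descendant relations are interdefinable in MSO, part (1) contains Courcelle's theorem for labeled trees.

\begin{proof}
In both cases we may assume that the class is hereditary.

(1) For some $k$, the Gaifman graphs have no $K_{k,k}$ minor. In particular they have no such subgraph, so the class is stable, and distinct petals of a sunflower with $2k$ petals are nonadjacent. The petals are then connected in the Gaifman graph. If the width exceeds $|\Lambda|^k$, at least $k$ kernel elements are adjacent to every petal. Contracting the petals would give a $K_{k,k}$ minor.

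(2) We show that a sunflower of width $n=2^s$ with enough petals has every $s$-vertex graph as a vertex-minor. Move one petal into the kernel, so that the kernel distinguishes all colors. View $\rho$ as a symmetric matrix over $\mathbb F_2$. The colors adjacent to a kernel vertex $w$ form a vector $a_w\in\mathbb F_2^n$. Local complementation at $w$ replaces $\rho$ by $\rho+a_wa_w^{\mathsf T}$. It changes neither $H$ nor the span of the vectors of kernel vertices, so the colors stay distinguished.

Now move another petal into the kernel, and complement at one of its vertices of color $c$. If $\rho(c,c)=1$, this lowers the rank of $\rho$. If the diagonal is zero and column $c$ is not, it creates a nonzero diagonal entry without raising the rank. After at most $2n$ such steps we have $\rho=0$, so the petals are connected and pairwise nonadjacent.

The $n$ colors have distinct neighborhoods in the kernel, and these span a space of dimension at least $s$. So we can shrink the kernel to a set $T$ of size $s$ such that the neighborhoods $v_x\in\mathbb F_2^T$ of the vertices $x$ of each petal span $\mathbb F_2^T$. Let $\kappa(v)$ be the edge set of the clique on the support of $v$. Then $\beta(u,v)=\kappa(u+v)+\kappa(u)+\kappa(v)$ is bilinear.

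Reduce a petal to an induced path $x_0,\dots,x_j$, and then complement at and delete $x_0,\dots,x_j$ in turn. This toggles the edge set $\sum_{i\le j}\kappa(v_{x_0}+\dots+v_{x_i})$ on $T$, and does not affect the other petals. By the pigeonhole principle, we may assume that $s^2$ petals offer the same set of such toggles. We can then realize every element of their span $W$.

Comparing a path with its longest proper prefix shows that $\kappa(v_{x_0}+\dots+v_{x_j})\in W$. Expand this term for a shortest path from $x$ to $y$. By induction on the distance, $\beta(v_x,v_y)\in W$ for all $x,y$ in a petal. By bilinearity, $W$ contains every single edge on $T$, so we can produce every graph on $T$.
\end{proof}

\para{Guarded second-order logic.}
We now allow arbitrary arities. The \emph{incidence structure} $I(\A)$ consists of the elements of $\A$ and one node for each fact $R(a_1,\dots,a_s)$ of $\A$. That node is marked with $R$ and linked to $a_i$ by a binary relation $E_i$. We take guarded second-order logic (GSO) and its counting extension (CGSO) to be MSO and CMSO over $I(\A)$. On graphs, this amounts to allowing edge quantifiers. The auxiliary order is on the elements of $\A$.

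For $N\subseteq\dom(\A)$, a component of the Gaifman graph minus $N$ is a \emph{full component of $N$} if every element of $N$ has a neighbor in it.

\begin{theorem}\label{thm:gso}
Let $\CC$ be any hereditary class of relational structures. Then $<$-invariant GSO collapses to CGSO over $\CC$ iff, for all but finitely many $n$, there is a bound on the number of full components of $n$-element sets in members of $\CC$.
\end{theorem}

\begin{proof}
Let $r\ge1$ bound the arities. Suppose that the bounds exist for all $n\ge k$, where $k>r$. Let $m>r+1$ exceed the bounds for $k\le n<k+r$. Incidence structures form a stable class, since each $E_i$ is a partial function. By Proposition~\ref{prop:collapse}, it suffices to show that, for $\A\in\CC$, a uniform sunflower in $I(\A)$ with at least $m$ petals has width at most $k^r$.

A fact has at most $r$ links. By (S2), there are therefore no links between petals, and no links from facts in the kernel to petals. So $H$ is the graph of links inside the petals. If $N$ is the set of kernel elements linked to petals, the width is at most $(|N|+1)^r$. Suppose that it exceeds $k^r$, so that $|N|\ge k$.

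Grow a connected subset of a petal until its neighborhood $N'$ in the kernel has at least $k$ elements. Then $|N'|<k+r$. By uniformity, each petal $P_j$ has a connected subset $Y_j$ with the same neighborhood $N'$ in the kernel. As $k>r$, the set $Y_j$ contains several facts, so each of them has an entry in $Y_j$. Let $B_j\subseteq P_j$ consist of the entries of these facts outside $N'$. In the substructure of $\A$ induced on $N'\cup\bigcup_jB_j$, the sets $B_j$ are full components of $N'$. This contradicts the choice of $m$.

For the converse, call $N$ \emph{tight} if $|N|\ge2$, all components of the Gaifman graph minus $N$ are full, and no proper subset $Y$ of a component is a full component of $N$ in $\A[N\cup Y]$. We claim that a structure has at most one tight set $N$ with at least $2|N|$ components.

Let $N,N'$ be two such sets, with $|N'|\le|N|$. Two components $P,\tilde P$ of $N$ avoid $N'$. If $N\not\subseteq N'$, then $P$, $\tilde P$ and $N\setminus N'$ lie in one component $Q$ of $N'$. The facts that meet $P$ lie inside $P\cup N$, and $\tilde P$ is connected and adjacent to all of $N$. So $Q\setminus P$ remains a full component of $N'$ after $P$ is deleted, contrary to tightness. Thus $N\subseteq N'$. Then $P$ is a component of $N'$, and its fullness gives $N'=N$.

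Let $\phi$ say that there is a tight set $N$ whose number of components is a positive multiple of $2|N|$. This is expressible in $<$-invariant GSO as in Section~\ref{sec:main}. Each component points to an element of $N$ by a chosen fact and a position in it, and the pointers run through $N$ an even number of times.

Suppose that the bound fails for infinitely many $n$. Given a CGSO sentence whose moduli divide $p$, choose such an $n>p$. By heredity, there are tight $n$-element sets with arbitrarily many components. Recording the links to $N$ by unary predicates turns the incidence structure into a disjoint union. So Lemma~\ref{lem:count} yields two members of $\CC$ that the sentence does not distinguish, with $M$ and $M+p$ components, where $M$ is a positive multiple of $2n$. By the uniqueness just proved, $\phi$ holds only in the first.
\end{proof}

\para{Final remarks.}
The natural conjecture is that Theorem~\ref{thm:main} holds for every hereditary class of binary structures. We have proved one direction in that generality, but we could neither prove nor refute the other. Stability is used only in Lemma~\ref{lem:skel}, where it bounds the number of moves of an element, and with it the number of parameters. A version of that lemma for all binary structures, even with CMSO formulas, would settle the conjecture. We also leave open the right notion of sunflower for MSO over relations of higher arity.

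\begin{thebibliography}{99}

\bibitem{AA14} H.~Adler and I.~Adler. Interpreting nowhere dense graph classes as a classical notion of model theory. \emph{European J. Combin.}, 36:322--330, 2014.

\bibitem{BL16} P.~Barcel\'o and L.~Libkin. Order-invariant types and their applications. \emph{Log. Methods Comput. Sci.}, 12(1:9), 2016.

\bibitem{BS09} M.~Benedikt and L.~Segoufin. Towards a characterization of order-invariant queries over tame graphs. \emph{J. Symb. Log.}, 74(1):168--186, 2009.

\bibitem{BC14} A.~Blumensath and B.~Courcelle. Monadic second-order definable graph orderings. \emph{Log. Methods Comput. Sci.}, 10(1:2), 2014.

\bibitem{BP16} M.~Boja\'nczyk and M.~Pilipczuk. Definability equals recognizability for graphs of bounded treewidth. In \emph{LICS}, 2016. arXiv:1605.03045.

\bibitem{Cou96} B.~Courcelle. The monadic second-order logic of graphs X: linear orderings. \emph{Theoret. Comput. Sci.}, 160:87--143, 1996.

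\bibitem{CE12} B.~Courcelle and J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.

\bibitem{EFG16} M.~Elberfeld, M.~Frickenschmidt, and M.~Grohe. Order invariance on decomposable structures. In \emph{LICS}, 2016. arXiv:1606.06557.

\bibitem{GR08} T.~Ganzow and S.~Rubin. Order-invariant MSO is stronger than counting MSO in the finite. In \emph{STACS}, pages 313--324, 2008.

\bibitem{Gya87} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.}, 19:413--441, 1987.

\bibitem{Hod93} W.~Hodges. \emph{Model Theory}. Cambridge University Press, 1993.

\bibitem{Lib04} L.~Libkin. \emph{Elements of Finite Model Theory}. Springer, 2004.

\bibitem{Lit88} N.~Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Machine Learning}, 2:285--318, 1988.

\bibitem{Poh14} A.~C. Pohoata. \emph{Unavoidable Induced Subgraphs of Large Graphs}. Senior thesis, Princeton University, 2014.

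\bibitem{Sie26} S.~Siebertz. Definable decompositions for graphs of bounded cliquewidth. arXiv:2611.36387, 2026.

\end{thebibliography}

\appendix

\section{A Direct Proof of Lemma~\ref{lem:count}}

We may assume that $\psi$ has only set variables. Its atomic formulas are then $X\subseteq Y$, $|X|\equiv r\pmod p$, and ``$R$ meets $X_1\times\dots\times X_a$'' for each symbol $R$ of arity $a$. Types below refer to this logic, and structures may carry a fixed number of distinguished sets. Call two numbers \emph{$t$-equal} if they are equal, or are both at least $t$ and congruent modulo $p$.

We show, by induction on $q$, that there is $t\ge1$ such that the rank-$q$ type of a disjoint union depends only on the numbers of summands of each rank-$q$ type, up to $t$-equality. The lemma follows by taking $q$ to be the quantifier rank of $\psi$.

For $q=0$ we can take $t=1$. Let $t$ work for rank $q$ and one more distinguished set, and let $s$ be the number of the corresponding types. We claim that $s(t+p)$ works for rank $q+1$. A set chosen by the spoiler divides the $m$ summands of a given rank-$(q+1)$ type into groups of sizes $m_1,\dots,m_s$, according to the rank-$q$ types of their expansions. Let the other union have $m'$ summands of the given type. Each of them can be expanded to each of the rank-$q$ types that occur. So it suffices to write $m'=m'_1+\dots+m'_s$, with each $m'_i$ being $t$-equal to $m_i$.

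This is trivial if $m=m'$. Otherwise $m,m'\ge s(t+p)$, and some $m_j$ is at least $t$. Let each $m'_i$ be the least number that is $t$-equal to $m_i$. Their sum is less than $m'$ and congruent to it modulo $p$, so we can add the difference to $m'_j$. \qed

\end{document}
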